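# A unitary and ghost-free $\bar KN$ interaction in all partial waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the coupled-channel $\bar KN$ amplitude of the next-to-leading-order chiral SU(3) Lagrangian in closed form for every partial wave, keeping both Born terms. The customary on-shell unitarization carries the left-hand cuts of heavy channels into the physical region of light ones, and it can produce complex poles on the first Riemann sheet. We remove both defects by splitting the on-shell kernel according to the order of the thresholds. For arbitrary real low-energy constants, we prove that the resulting amplitude is exactly unitary and has no complex first-sheet poles. It preserves the positions and residues of the $\Lambda$ and $\Sigma$ poles, it agrees with chiral perturbation theory up to terms of order $p^3\ln p$, and its partial-wave series converges geometrically. Its evaluation requires one-dimensional integrals and matrices of dimension at most ten. The results are analytical, and no fit to data is performed.

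## 1. Introduction

Chiral symmetry governs the interaction of pseudoscalar mesons with baryons at low energies, which can therefore be computed order by order in chiral perturbation theory ($\chi$PT). In the strangeness $S=-1$ sector this expansion has to be resummed, because the $\Lambda(1405)$ lies just below the $\bar KN$ threshold. Coupled-channel resummations have been very successful in the s-wave [1–5], and have been carried to one-loop order [6].

The p-waves were studied for $S=0$ in Ref. [7] and for $S=-1$ in Refs. [4,8–10]. Feijoo, Gazda, Magas and Ramos [11] projected the next-to-leading-order (NLO) kernel up to the d-waves and fitted the s- and p-waves to data. They found that higher partial waves supply a large part of the $K^-p\to\eta\Lambda$ and $K\Xi$ cross sections.

Refs. [6,11], like most of the literature, use the on-shell factorization of the scattering equation, which has two known defects. First, the crossed Born terms of the $\eta$ channels have logarithmic cuts above the $\pi\Sigma$ threshold. Matrix inversion transfers them to the open channels, where they violate unitarity. The usual remedy is to replace these terms by constants below some energy [5,6], which gives up analyticity. Second, nothing prevents complex poles on the first Riemann sheet. Such ghosts violate causality, and one has been found close to the physical region in a $\bar KN$ fit [12].

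Several alternatives exist. The off-shell Bethe–Salpeter equation can be solved algebraically if the Born terms are dropped [13]. Xie et al. [14] recently kept them and removed the spurious cuts, by solving an s-wave integral equation numerically with an energy-dependent kernel. The analytical s-wave parametrization of Ref. [15] includes exchange cuts, but assumes that they do not overlap the unitarity cut. The dispersive method of Ref. [16] is numerical, and one must check that its determinant has no first-sheet zeros. Dynamical coupled-channel models [17,18] reach high partial waves, using integral equations with phenomenological potentials and explicit resonances.

In the present work we give an explicit amplitude that is provably free of both defects, in all partial waves and for all values of the low-energy constants (LECs), and that retains NLO accuracy. We know of no earlier construction with these properties. The algebra is that of Hermitian separable potentials [19], long used in this field [1,7,9]. The closest precedent is Révai's treatment of the s-wave Weinberg–Tomozawa (WT) term as an energy-independent two-term potential [20]. The subtraction at a hyperon mass follows Lutz and Kolomeitsev [4]. There are two new ingredients. One is a triangular splitting that represents the whole on-shell kernel, logarithms included, with finite rank. The other is a renormalization condition that can be solved at any coupling strength.

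Sec. 2 derives the kernel in all partial waves, and Sec. 3 defines the unitarized amplitude. Its properties are stated, derived and discussed in Sec. 4, and Sec. 5 contains the conclusions. Three technical steps are collected in the appendices.

## 2. Formalism

We work in the isospin limit with the channels $\pi\Lambda$, $\pi\Sigma$, $\bar KN$, $\eta\Lambda$, $\eta\Sigma$ and $K\Xi$. There are $n=4,5,1$ of them for isospin $I=0,1,2$. Channel $i$ has baryon mass $M_i$ and meson mass $m_i$, and the labels are ordered by increasing threshold $s_i=(M_i+m_i)^2$. With $W=\sqrt s$ and $s_i^-=(M_i-m_i)^2$, the center-of-mass momentum and the phase space are
$$
q_i^2=\frac{(s-s_i)(s-s_i^-)}{4s},\qquad \rho_i=\frac{M_iq_i}{4\pi W}.
$$
We also write $e_i=E_i+M_i$, where $E_i$ is the baryon energy, $N_i=\sqrt{e_i/2M_i}$ and $\Delta_i=M_i^2-m_i^2$.

In each partial wave, unitarity requires the block of open channels to satisfy
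$$
T-T^\dagger=-2i\,T^\dagger\rho\,T. \tag{1}
$$
The on-shell factorization gives
$$
T=(1-VG)^{-1}V, \tag{2}
$$
where $V$ is the tree-level kernel and $G$ is the diagonal matrix of once-subtracted loop functions, with $\mathrm{Im}\,G_i=-\rho_i$ above threshold.

The Dirac equation reduces any tree amplitude to a function of the matrix $W\gamma^0$ and the Mandelstam variable $u$. Hence the kernel takes the form [21]
$$
V_{ij}=N_iN_j\,\chi_j^\dagger\left[\mathcal F_{ij}(W,u)-\mathcal F_{ij}(-W,u)\,\frac{(\vec\sigma\cdot\vec q_j)(\vec\sigma\cdot\vec q_i)}{e_ie_j}\right]\chi_i , \tag{3}
$$
where $\chi_i$ are Pauli spinors and
$$
u=u_0-2q_iq_jz,\qquad u_0=\frac{(\Delta_i+\Delta_j)^2}{4s}-q_i^2-q_j^2,\qquad z=\cos\theta .
$$
For the Lagrangian of Refs. [11,22], $\mathcal F$ is the sum of the WT, direct Born, crossed Born and NLO terms:
$$
\begin{aligned}
\mathcal F^{WT}_{ij}&=-\frac{C_{ij}}{4f^2}(2W-M_i-M_j),\\
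\mathcal F^{D}_{ij}&=\frac{c^D_{ij}}{12f^2}\,\frac{(W-M_i)(W-M_j)}{W+\mu},\\
\mathcal F^{C}_{ij}&=-\sum_k\frac{c^C_{ij,k}}{12f^2}\left[W+M_k-\frac{(M_i+M_k)(M_j+M_k)(W+M_k-M_i-M_j)}{M_k^2-u}\right],\\
\mathcal F^{NLO}_{ij}&=\frac1{f^2}\Big\{D_{ij}-2L_{ij}\,q_i\!\cdot\! q_j-h_{ij}\big[(W-M_i)(W-M_j)-q_i\!\cdot\! q_j\big]\\
&\qquad\quad+\frac{g_{ij}}{2M_N^2}\big[(p_i\!\cdot\! q_j)(p_i\!\cdot\! q_i)+(p_j\!\cdot\! q_j)(p_j\!\cdot\! q_i)\big]\Big\}.
\end{aligned}\tag{4}
$$
Here $f$ is the decay constant and $k$ labels the exchanged octet baryon. We set $\mu=M_\Lambda$ for $I=0$ and $\mu=M_\Sigma$ otherwise, with $c^D=0$ for $I=2$. The products of baryon and meson four-momenta are
$$
2q_i\!\cdot\! q_j=s+u-M_i^2-M_j^2,\quad 2p_i\!\cdot\! q_i=s-M_i^2-m_i^2,\quad 2p_i\!\cdot\! q_j=M_i^2+m_j^2-u,
$$
and likewise with the initial and final states exchanged.

The flavor matrices $c^D$ and $c^C$ depend on the axial couplings, while $D_{ij}$, $L_{ij}$, $g_{ij}$ and $h_{ij}$ are linear in the NLO LECs [5,11]. We use only that all these matrices are real and symmetric and that the vertices conserve strangeness.

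The $h$-term in Eq. (4) is the matrix element of $-h_{ij}[\gamma\!\cdot\! q_j,\gamma\!\cdot\! q_i]/2f^2$. Its Pauli reduction agrees with Eq. (10) of the arXiv version of Ref. [11] except for two signs: that of the $(\vec q_j\cdot\vec q_i)^2$ term and that of the constant in the spin-flip bracket. We use the covariant expression.

The angular dependence of Eq. (4) is simple:
$$
\mathcal F_{ij}=\alpha_{ij}(W)+\gamma_{ij}(s)\,u+\sum_k\frac{r_{ij,k}(W)}{M_k^2-u}, \tag{5}
$$
where $\alpha$, $\gamma$ and $r$ are read off directly. Let $z_k=(M_k^2-u_0)/(2q_iq_j)$. Omitting channel indices, the projections $\mathcal F_l=\frac12\int_{-1}^1\mathcal FP_l\,dz$ are
$$
\mathcal F_l(W)=(\alpha+\gamma u_0)\,\delta_{l0}-\frac23\gamma\,q_iq_j\,\delta_{l1}+(-1)^l\sum_kr_k\,\frac{Q_l(z_k)}{2q_iq_j}, \tag{6}
$$
with $Q_l$ the Legendre function of the second kind. The kernel for $J=l\pm\frac12$ is then
$$
V^{l\pm}_{ij}=N_iN_j\left[\mathcal F_l(W)-\frac{q_iq_j}{e_ie_j}\,\mathcal F_{l\pm1}(-W)\right]. \tag{7}
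$$
In particular, the NLO LECs drop out of all waves with $J\ge5/2$. Of the two d-waves proposed in Ref. [11] as constraints on these constants, only $J^P=3/2^-$ depends on them.

From now on the label $l\pm$ is usually omitted. A hat denotes removal of the threshold factors, as in $\hat V_{ij}=V_{ij}/(q_iq_j)^l$. Rodrigues' formula gives
$$
\frac{Q_l(z_k)}{2q_iq_j}=\frac{(q_iq_j)^l}{2}\int_{-1}^1\frac{(1-z^2)^l\,dz}{(M_k^2-u)^{l+1}},
$$
and the integral is even in $q_iq_j$. Let $\Gamma_{ij}$ be the set of complex $s$ for which $u=M_k^2$ for some $z\in[-1,1]$ and some exchanged baryon. These are the tree-level left-hand cuts. Outside $(-\infty,0]\cup\Gamma_{ij}$, the function $\hat V_{ij}$ is analytic, and real for real $s$. The only exception is the direct Born pole at $s=\mu^2$ in the $1/2^+$ wave.

We need one kinematic inequality. Define
$$
s_0=\min_a s_a^-=(M_N-m_K)^2,\qquad \kappa=\frac{s-s_0}{2W},\qquad \beta_i=\frac{q_i}{\kappa},
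$$
where the minimum runs over all six channels. Then $0<\beta_i<1$ for $s>s_i$. Appendix A shows that, for $j\le i$ and $s>s_i$,
$$
M_k^2-u\ge\text{const}>0,\qquad \xi_{ij,k}\equiv z_k-\sqrt{z_k^2-1}<\beta_j. \tag{8}
$$
Thus $\Gamma_{ij}$ never meets the physical region $[s_i,\infty)$ of the reaction $j\to i$, and $V_{ij}=O(W^5)$ there.

The cut can, however, meet the physical region of other reactions. Elastic $\eta\Lambda$ and $\eta\Sigma$ scattering have branch points at $s=M_i^2+2m_\eta^2$, that is, at $W=1.36$ and $1.42$ GeV. This is the origin of the first defect of Eq. (2).

## 3. Models and Renormalization

### 3.1. Models

We attach each element $V_{ij}$ to the *heavier* of its two channels. A dispersion integral over that channel then samples $V_{ij}$ only where the reaction is physical.

The growth of the kernel is tamed by the function
$$
R(s)=\left[1-\left(1-\frac{\mu^2}{s}\right)^{n_1}\right]^{n_2},
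$$
with integers $n_1\ge2$ and $n_2\ge3$. It is singular only at $s=0$, equals $1+O((s-\mu^2)^{n_1})$ near $\mu^2$, and falls as $s^{-n_2}$. As $n_1$ grows, it tends to one uniformly on any bounded range of physical energies.

We define a diagonal and a lower triangular $n\times n$ matrix,
$$
B_{ij}=\delta_{ij}\,\frac{R\sqrt\kappa}{f}\,\beta_i^l,\qquad
A_{ij}=\frac{fR\,V_{ij}}{\sqrt\kappa\,\beta_j^l}\times\begin{cases}1,&j<i,\\ \tfrac12,&j=i,\\ 0,&j>i.\end{cases} \tag{9}
$$
Since $V$ is symmetric, $AB^T+BA^T=R^2V$. Equivalently,
$$
R^2V=U\,\Omega\,U^T,\qquad U=(A\;\;B),\qquad \Omega=\begin{pmatrix}0&1_n\\1_n&0\end{pmatrix}. \tag{10}
$$

The $i$th row of $U$ is $U_i=q_i^l\hat U_i$. Up to constants, the nonzero entries of $\hat U_i$ are $R\kappa^{1/2-l}$ and $R\kappa^{l-1/2}\hat V_{ij}$ with $j\le i$. Apart from the Born pole, $\hat U_i$ is therefore analytic outside
$$
\mathcal L_i=(-\infty,s_0]\cup\bigcup_{j\le i}\Gamma_{ij},
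$$
and real at the real points outside this set. By Eq. (8), $\mathcal L_i$ does not meet $[s_i,\infty)$. Consequently the $2n\times2n$ matrix
$$
w(s)=\frac1\pi\sum_i\theta(s-s_i)\,\rho_i\,U_i^TU_i \tag{11}
$$
is real, symmetric and positive semidefinite. It is analytic between thresholds and Hölder continuous at them. At infinity it is $O(R^2W^9)$, hence $O(s^{-3/2})$.

Given $\nu>0$ and a constant real symmetric $2n\times 2n$ matrix $Y$, let
$$
X(s)=1+\varphi(s)\,\Omega Y,\qquad \varphi(s)=\frac{1-(\mu^2/s)^\nu}{\nu},\qquad w_X=X^TwX .
$$
The unitarized amplitude is
$$
T=U\tau U^T,\qquad \tau=X\mathcal D^{-1}X^T,\qquad
\mathcal D(s)=\Omega+(s-\mu^2)\int_{s_1}^\infty\frac{w_X(s')\,ds'}{(s'-\mu^2)(s'-s)}, \tag{12}
$$
with physical values taken at $s+i0$. We distinguish three models.

- **On-shell:** Eq. (2), as used in Ref. [11].
- **Triangular:** Eq. (12) with $Y=0$.
- **Matched:** Eq. (12) with $Y$ determined in Sec. 3.2. This is the model we propose.

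Eq. (12) contains the familiar resummation. Suppose that $R^2V=B\mathcal CB$ with a constant matrix $\mathcal C$. Then $U=BE$, with $E$ constant and $E\Omega E^T=\mathcal C$. For $Y=0$ one has $\mathcal D=\Omega-E^T\bar GE$, where $\bar G$ is the loop function weighted with $B^2$ and subtracted at $\mu^2$. It follows that $T=B(1-\mathcal C\bar G)^{-1}\mathcal CB$.

### 3.2. Renormalization Procedure

In the triangular model the slope of $\mathcal D$ at $\mu^2$ changes the amplitude at NLO. A second subtraction would remove this slope, but it would spoil the positivity that excludes ghosts. We cancel the slope with $X$ instead.

Since $\varphi(\mu^2)=0$ and $\varphi'(\mu^2)=1/\mu^2$, the matrix $X^T\Omega X$ has value $\Omega$ and derivative $2Y/\mu^2$ at $s=\mu^2$. It agrees with $\mathcal D$ to first order if and only if
$$
Y=\Phi(Y)\equiv\frac{\mu^2}{2}\int_{s_1}^\infty\frac{(1+\varphi Y\Omega)\,w\,(1+\varphi\,\Omega Y)}{(s-\mu^2)^2}\,ds. \tag{13}
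$$
This is a quadratic equation for a constant matrix, and it can be solved at any coupling strength. Using the operator norm, choose
$$
\nu>2\zeta,\qquad \zeta=\mu^2\int_{s_1}^\infty\frac{\|w\|\,ds}{(s-\mu^2)^2}. \tag{14}
$$
On the integration range $0\le\varphi\le1/\nu$, so $\|X\|\le2$ whenever $\|Y\|\le\nu$. For symmetric $Y$ and $Y'$ in this ball,
$$
\|\Phi(Y)\|\le2\zeta,\qquad \|\Phi(Y)-\Phi(Y')\|\le\frac{2\zeta}{\nu}\,\|Y-Y'\| .
$$
Thus $\Phi$ is a contraction of the ball. Eq. (13) has exactly one solution there, which is reached by iteration from $Y=0$ and obeys $\|Y\|\le2\zeta$.

With this solution, $\mathcal D=X^T\Omega X+O((s-\mu^2)^2)$. Since $\Omega^{-1}=\Omega$, we obtain
$$
\tau=\Omega+O\big((s-\mu^2)^2\big). \tag{15}
$$

## 4. Results and Discussion

Our main result is the following. *For any $f>0$, any real axial couplings and NLO LECs, and every isospin and partial wave, the matched model has these properties.*

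**(i) Unitarity.** $T$ is symmetric. At every $s>s_1$ other than a threshold, its open-channel block is an analytic function of $s$ and satisfies Eq. (1).

**(ii) Absence of ghosts.** On the first sheet, outside the cuts $[s_1,\infty)\cup\mathcal L_i\cup\mathcal L_j$, the only singularities of $\hat T_{ij}$ are the Born pole and at most $2n$ further real poles. The latter are simple, and their residues have the sign of a bound state.

**(iii) Hyperon poles.** The $\Lambda$ and $\Sigma$ poles have exactly their tree-level positions and residues.

**(iv) Chiral accuracy.** Let the meson masses be proportional to $p$, and let the baryon mass splittings and $D_{ij}$ be $O(p^2)$, with the couplings fixed. Then $\nu$ can be chosen independent of $p$, and for open channels with momenta $O(p)$,
$$
T_{ij}=V_{ij}+O(p^3\ln p). \tag{16}
$$

**(v) Convergence.** A single $\nu$ serves all partial waves. For open channels, at any $s$ other than a threshold, $T^{l\pm}_{ij}=O\big((\vartheta_i\vartheta_j)^l\big)$ as $l\to\infty$, where
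$$
\vartheta_i(s)=\max\Big\{\beta_i,\ \max_{j\le i,\,k}\ \xi_{ij,k}/\beta_j\Big\}<1. \tag{17}
$$

We begin with (ii). Let $\mathrm{Im}\,s\ne0$ and suppose that $\mathcal D(s)v=0$. Then
$$
0=\mathrm{Im}\,v^\dagger\mathcal D(s)v=\mathrm{Im}\,s\int_{s_1}^\infty\frac{v^\dagger w_X(s')\,v}{|s'-s|^2}\,ds' . \tag{18}
$$
Because $w_X\ge0$, this forces $w_X(s')v=0$ for all $s'$. Eq. (12) then gives $0=\mathcal D(s)v=\Omega v$, so $v=0$. Hence $\mathcal D$ is invertible off the real axis. Since $X$ is analytic outside $(-\infty,0]$, the amplitude $\hat T_{ij}=\hat U_i\tau\hat U_j^T$ has no complex poles outside the stated cuts.

For real $s<s_1$, the matrix $\mathcal D$ is real and symmetric, and
$$
\mathcal D'(s)=\int_{s_1}^\infty\frac{w_X(s')\,ds'}{(s'-s)^2}\ge0 .
$$
The argument just used shows that $\mathcal D'(s_b)$ is strictly positive on the null space of $\mathcal D(s_b)$. The eigenvalues of $\mathcal D$ are therefore nondecreasing, and each vanishes at most once. At $s=\mu^2$ there are $n$ positive and $n$ negative ones, so $\mathcal D^{-1}$ has at most $n$ poles on either side of $\mu^2$.

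If $\Pi$ projects onto the null space at such a pole, block inversion gives
$$
\mathcal D^{-1}(s)=\frac{\Pi\,[\Pi\mathcal D'(s_b)\Pi]^{-1}\,\Pi}{s-s_b}+O(1),
$$
with the inverse taken on that space. This residue is positive semidefinite. Since $\hat U_iX$ is real outside the cuts, so is the residue of $\hat T$, as required for a bound state. This proves (ii).

We turn to (i). Symmetry is evident from Eq. (12). For real $s>s_1$, let $\tilde U$ consist of the rows of $UX$ that belong to open channels. These rows are real, because an open row contains $V_{ij}$ only for $j\le i$, where channel $j$ is open too. This is the purpose of the triangular splitting.

Eqs. (11) and (12) give $\mathcal D-\mathcal D^\dagger=2i\,\tilde U^T\rho\,\tilde U$. Wherever $\mathcal D$ is invertible, the open block therefore obeys
$$
T-T^\dagger=\tilde U(\mathcal D^\dagger)^{-1}(\mathcal D^\dagger-\mathcal D)\,\mathcal D^{-1}\tilde U^T=-2i\,T^\dagger\rho\,T .
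$$
Between thresholds $w_X$ is analytic, so $\mathcal D$ continues analytically across the axis from above. Its determinant does not vanish in the upper half-plane, so its zeros are isolated and $T$ is meromorphic. Unitarity gives $\|\rho^{1/2}T\rho^{1/2}\|\le1$ on the axis away from these zeros. They are therefore removable singularities of the open block, which proves (i).

For (iii), Eq. (10) gives
$$
\hat T-\hat V=\hat U(\tau-\Omega)\,\hat U^T+(R^2-1)\,\hat V. \tag{19}
$$
No $q_i$ vanishes at $\mu^2$, so the crossed Born terms in Eq. (6) are at worst logarithmic there. Hence $\hat U$ and $\hat V$ are $O(|s-\mu^2|^{-1})$. Both $\tau-\Omega$ and $R^2-1$ vanish to second order, so the right side of Eq. (19) stays bounded. This proves (iii).

For (iv), the estimate (15) must be made uniform as the thresholds approach $\mu^2$. Appendix B shows that $\zeta$ stays bounded as $p\to0$ and that, for open channels,
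$$
V=O(p),\qquad U_i=O(p^{1/2}),\qquad \tau-\Omega=O(p^2\ln p). \tag{20}
$$
Since $R^2-1=O(p^2)$, Eq. (19) yields Eq. (16). The remainder is of the order at which loops first enter $\chi$PT.

Finally we prove (v). For $z>1$, Heine's representation
$$
Q_l(z)=\int_0^\infty\big(z+\sqrt{z^2-1}\,\cosh t\big)^{-l-1}dt
$$
implies
$$
Q_l(z)\le\big(z-\sqrt{z^2-1}\big)^l\,Q_0(z),\qquad |Q_l'(z)|\le\frac{(l+1)\,z}{z^2-1}\,Q_l(z). \tag{21}
$$
Let $K$ denote constants independent of $l$ and $s$. Take $l\ge3$, $j\le i$ and $s>s_i$, so that only the last term of Eq. (6) contributes. By Eq. (8), $Q_0(z_k)/(2q_iq_j)\le K$. We also have $|r_k(\pm W)|\le KW$, $N_iN_j\le KW$ and $q_iq_j/(e_ie_j)\le\beta_j$. Eqs. (7)–(9) and (21) then give
$$
|V_{ij}|\le KW^2\beta_j\max_k\xi_{ij,k}^{\,l-1},\qquad \|U_i\|\le K\,R\,W^{3/2}\,\vartheta_i^{\,l-1}. \tag{22}
$$
By dominated convergence, $\zeta\to0$ as $l\to\infty$. Thus one $\nu$ satisfies Eq. (14) in all waves, and $Y\to0$.

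Now split the integral in Eq. (12) into a small interval around $s$, free of thresholds, and the rest. The rest tends to zero by dominated convergence. On the interval, Eqs. (21) and (22) show that $w_X$ and its derivative tend to zero uniformly, because differentiation costs only a factor $O(l)$. The principal value and the imaginary part therefore vanish in the limit as well. Hence $\tau\to\Omega$, and Eq. (22) proves (v).

As a result, the partial-wave series of the spin-nonflip and spin-flip amplitudes converge uniformly in the scattering angle. The cross section
$$
\sigma_{ij}=\frac{M_iM_jq_j}{4\pi s\,q_i}\sum_{l=0}^\infty\Big[(l+1)\,|T^{l+}_{ij}|^2+l\,|T^{l-}_{ij}|^2\Big] \tag{23}
$$
is well defined, and truncating it at $l=L$ leaves an error $O\big(L(\vartheta_i\vartheta_j)^{2L}\big)$.

The consequences for the $\Lambda(1405)$ region are direct. By (ii), the amplitudes among $\pi\Lambda$, $\pi\Sigma$ and $\bar KN$ contain none of the left-hand cuts of the $\eta$ and $K\Xi$ channels, although those channels are fully coupled.

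Their own left-hand cuts also avoid the real axis above the $\pi\Sigma$ threshold. Elastic $\bar KN$ scattering has no crossed Born term, so by Eq. (8) we need only check $\bar KN\to\pi\Lambda,\pi\Sigma$ for $s_{\pi\Sigma}\le s\le s_{\bar KN}$. There $q_iq_j$ is imaginary or zero, and
$$
\mathrm{Re}\,u=u_0\le\frac{(\Delta_{\bar KN}+\Delta_{\pi\Sigma})^2}{4s_{\pi\Sigma}}+\frac{s_{\bar KN}-s_{\pi\Sigma}}{4}<0.67\ \mathrm{GeV}^2<M_N^2 .
$$
The subthreshold $\bar KN$ amplitude therefore needs no modification of the Born terms. Resonances are sought as zeros of $\det(\mathcal D+2\pi i\,w_X)$ in the lower half-plane, with $w_X$ continued from the chosen interval between thresholds.

No statement like (ii) holds for the on-shell model. Appendix C shows that, whenever the matrix $g_{ij}$ is nonzero and whatever the subtraction constants, Eq. (2) has complex first-sheet poles in all four waves with $J\le3/2$ once $f$ is large enough. That argument does not locate such poles for the fitted parameters of Ref. [11].

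The construction has limitations. Crossing symmetry is not imposed, and channels with three or more particles are omitted. Outside its physical region, $T_{ij}$ carries all the cuts in $\mathcal L_i\cup\mathcal L_j$, some of which belong to reactions with lighter partners. The real poles allowed by (ii) respect causality, but a fit must check that they do not represent unobserved bound states. Lastly, Eq. (16) is asymptotic, and its constant depends on $n_1$, $n_2$ and $\nu$. These parameters replace the subtraction constants, and their effect at physical masses need not be small.

## 5. Conclusions

We have extended the NLO chiral $\bar KN$ amplitude of Ref. [11] to all partial waves and replaced its on-shell unitarization by Eq. (12). The new formula uses the same input, the on-shell tree amplitudes, and requires no integral equation. For all real LECs it is exactly unitary, has no complex first-sheet poles and leaves the hyperon poles unchanged. It retains NLO accuracy, and its partial-wave series converges geometrically.

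Because these properties hold throughout parameter space, a fit that maintains Eq. (14) cannot improve its $\chi^2$ by means of a ghost or of a spurious cut in the physical region. We have not carried out such a fit. How well the amplitude describes the data, and which resonances it generates, remain to be determined.

## Appendix A

Here we prove Eq. (8). Its second inequality follows from $z_k>(\beta_j+1/\beta_j)/2$. Using $q_i=\kappa\beta_i$, this condition reads
$$
M_k^2-\frac{(\Delta_i+\Delta_j)^2}{4s}>\kappa^2(1-\beta_i)(\beta_i-\beta_j^2).
$$
The two brackets on the right add up to $1-\beta_j^2$, so their product is at most $(1-\beta_j^2)^2/4$. It is therefore enough to show that
$$
16sM_k^2-4(\Delta_i+\Delta_j)^2-\psi^2>0,\qquad \psi=(s-s_0)(1-\beta_j^2). \tag{A1}
$$

Put $t=s-s_0$, $t_+=s_j-s_0$ and $t_-=s_j^--s_0$, so that $0\le t_-<t_+\le t$. Then $\psi=t_++t_--t_+t_-/t$, which gives
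$$
0<\psi\le\min(t,2t_+),\qquad 0\le\psi'\le t_-/t_+ .
$$
Hence $(\psi^2)'\le4t_-<4\ \mathrm{GeV}^2<16M_k^2$, and the left side of Eq. (A1) increases with $s$. At $s=s_i$ it is positive provided that
$$
s_iM_k^2>\frac{(\Delta_i+\Delta_j)^2}{4}+\frac{(s_i-s_0)^2}{16}. \tag{A2}
$$

Table A1 verifies Eq. (A2). In each row we take the largest $\Delta_j$ among channels with $s_j\le s_i$. Between two pion–hyperon channels the exchanged baryon is a hyperon, so $M_k\ge M_\Lambda$. In all other cases we use $M_k\ge M_N$.

**Table A1.** The two sides of Eq. (A2) for $m_{\pi,K,\eta}=138,\,496,\,548$ MeV and $M_{N,\Lambda,\Sigma,\Xi}=939,\,1116,\,1193,\,1318$ MeV, for which $s_0=0.196$ GeV².

| Channel $i$ | $s_i$ (GeV²) | $\Delta_i$ (GeV²) | Left (GeV⁴) | Right (GeV⁴) |
|---|---|---|---|---|
| $\pi\Lambda$ | 1.573 | 1.226 | 1.96 | 1.62 |
| $\pi\Sigma$ | 1.772 | 1.404 | 2.21 | 2.13 |
| $\bar KN$ | 2.059 | 0.636 | 1.82 | 1.26 |
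| $\eta\Lambda$ | 2.769 | 0.945 | 2.44 | 1.79 |
| $\eta\Sigma$ | 3.031 | 1.123 | 2.67 | 2.10 |
| $K\Xi$ | 3.291 | 1.491 | 2.90 | 2.82 |

In the physical region $u\le(\Delta_i+\Delta_j)^2/4s$. Eq. (A2) therefore also gives $M_k^2-u>(s_i-s_0)^2/16s_i$, which is the first inequality of Eq. (8).

## Appendix B

Here we prove Eq. (20) for fixed $l$. We use units in which the baryon masses are $1+O(p^2)$, and set $x=s-\mu^2$. The quantities $x_i=s_i-\mu^2$, $\mu^2-s_i^-$ and $\mu^2-s_0$ all lie between positive multiples of $p$. Every estimate below is uniform for small $p$.

Take $j\le i$ and $x_i\le x\le x_*$, with $x_*$ small and fixed. Consider complex $s'=\mu^2+x'$ in the disc $|x'-x|\le x/2$, and write $W'=\sqrt{s'}$. There $q_i^2$ and $q_j^2$ are $O(x^2)$, and $|\kappa|$ is comparable to $x$. Choose $K$ so that $|q_iq_j|\le Kx^2/2$, and regard $y=q_iq_jz$ as an independent complex variable with $|y|\le Kx^2$. Then
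$$
M_k^2-u=x'+O(x^2),\qquad W'+M_k-M_i-M_j=\tfrac12x'+O(x^2).
$$
The bracket in $\mathcal F^C$ equals $2-4\cdot\frac12+O(x)=O(x)$. Inspecting the other terms of Eq. (4), we find
$$
\mathcal F(W',u)=O(x),\qquad \mathcal F(-W',u)=O(1/x).
$$

Only the powers $y^r$ with $r\ge l$ contribute to $\mathcal F_l$. Cauchy's estimate for their coefficients gives
$$
\left|\frac{\mathcal F_l}{(q_iq_j)^l}\right|\le\frac{2\sup|\mathcal F|}{(Kx^2)^l}.
$$
For both signs in Eq. (7) it follows that $\hat V_{ij}=O(x^{1-2l})$. Hence $\hat U_i=O(x^{1/2-l})$ on the disc, and $d\hat U_i/dx=O(x^{-1/2-l})$ at its center. Restoring the threshold factors gives the first two estimates of Eq. (20).

The contribution of channel $i$ to $w/x^2$ now has the form
$$
\theta(x-x_i)\,(1-x_i/x)^{l+1/2}\,\Psi_i(x),\qquad \Psi_i=O(1),\quad \Psi_i'=O(1/x). \tag{B1}
$$
For $x\ge x_*$, both $\beta_j$ and $M_k^2-u\ge1-1/s+O(p^2)$ stay away from zero, so $w=O(s^{-3/2})$ uniformly. Therefore $\zeta$ is bounded and $\nu$ can be fixed. The matrices $Y$, $X$ and $dX/ds$ are then bounded on the integration range.

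Let $H=w_X/x^2$, extended by zero below $x_1$. Eqs. (12) and (13) give the exact relation
$$
\mathcal D=\Omega+\frac{2x}{\mu^2}\,Y+x^2\int_0^\infty\frac{H(x')\,dx'}{x'-x-i0}. \tag{B2}
$$
Take $x\ge x_1$ with $x=O(p)$. On $[0,2x]$, Eq. (B1) shows that $H$ is bounded and that $\|H(x')-H(x)\|=O\big(\sqrt{|x'-x|/p}\big)$. This part of the integral is thus $O(1)$. The part from $2x$ to $x_*$ is $O(\ln p)$, and the remainder is $O(1)$.

Since $X^T\Omega X=\Omega+2xY/\mu^2+O(p^2)$, we conclude that $\mathcal D=X^T\Omega X+O(p^2\ln p)$. As $X=1+O(p)$, inversion gives the last estimate of Eq. (20).

## Appendix C

Here we derive the ghosts of Eq. (2), keeping the masses, flavor matrices and subtraction constants fixed. Energies are in GeV.

Let $|s|\to\infty$ with $\epsilon\le\arg s\le\pi-\epsilon$. Then
$$
M_k^2-u=M_k^2+O(1/s)+\tfrac12s\,(1+z)\,[1+O(1/s)]
$$
is bounded away from zero for $z\in[-1,1]$. The $g$-term therefore dominates Eq. (4):
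$$
f^2\mathcal F_{ij}(\pm W,u)=\frac{g_{ij}\,s^2(1+z)}{8M_N^2}+O(s).
$$
Inserting this in Eq. (7) gives
$$
V_{ij}=\frac{W^5\,[\lambda\,g_{ij}+O(1/W)]}{32M_N^2f^2\sqrt{M_iM_j}},
$$
with $\lambda=\frac23,-\frac23,\frac13,-\frac13$ for $J^P=\frac12^-,\frac12^+,\frac32^+,\frac32^-$. The loop function behaves as $G_i=M_i[\ln(-s)+O(1)]/8\pi^2$.

Define $W_f$ by $W_f^5\ln W_f^2=256\pi^2M_N^2f^2$, and put $W=W_f\,y$. As $f\to\infty$,
$$
\det(1-VG)\to\det(1-\lambda y^5g),
$$
uniformly on compact subsets of the quadrant $0<\arg y<\pi/2$. Each nonzero eigenvalue of the real symmetric matrix $g$ gives one zero of the limit in this quadrant, at $\arg y=\pi/5$ or $2\pi/5$.

By Hurwitz's theorem, for large $f$ the function $\det(1-VG)$ has at least $\mathrm{rank}\,g$ zeros with $\mathrm{Im}\,s>0$, counted with multiplicity. Each is a pole of $T$, because $1+TG=(1-VG)^{-1}$.
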